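\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathbf{D}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\upx}{\partial_{\underline{x}}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}

\begin{document}

\title[Realizations of $\osp$ by conjugation]
{Conjugation by the vector variable and the radially deformed realizations of $\osp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bie, {\O}rsted, Somberg and Sou\v{c}ek showed that a three-parameter radial deformation of the Dunkl Dirac operator gives realizations of the Lie superalgebra $\osp$. We prove their theorem with a single conjugation by the deformed vector variable. The proof is self-contained, uses no result on Dunkl operators, and applies to any finite set of reflections with arbitrary complex weights. The same conjugation writes the square of the deformed operator as a product of two commuting factors, which gives a short proof of their factorization theorem as well.
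\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of Clifford analysis in $\mR^m$ (see \cite{DSS}) rests on the relation
\[
\{\ux,\upx\}=-2\left(\mE+\frac m2\right)
\]
between the vector variable $\ux=\sum_i e_ix_i$, the Dirac operator $\upx=\sum_i e_i\partial_{x_i}$ and the Euler operator $\mE=\sum_i x_i\partial_{x_i}$. It implies that $\ux$ and $\upx$ generate the Lie superalgebra $\osp$.

This structure can be deformed in two ways. One may first replace the partial derivatives by the Dunkl operators $T_i$ of \cite{Du}. The resulting operator $\cD_k=\sum_i e_iT_i$ was shown in \cite{OSS} to satisfy
\begin{equation}\label{undeformed}
\{\ux,\cD_k\}=-2\left(\mE+\frac\mu2\right),
\end{equation}
where $\mu$ is the Dunkl dimension. One may also deform the dependence on $r=|x|$, as was done for $\mathfrak{sl}_2$ in \cite{BKO}. With this aim De Bie, {\O}rsted, Somberg and Sou\v{c}ek introduced
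\begin{equation}\label{family}
\ux_a=r^{\frac a2-1}\ux,\qquad
\dD=r^{1-\frac a2}\cD_k+b\,r^{-\frac a2-1}\ux+c\,r^{-\frac a2-1}\ux\,\mE .
\end{equation}
Their main theorem \cite[Theorem 1]{DOSS1} says that $\ux_a$ and $\dD$ still generate $\osp$.

The proof in \cite{DOSS1} is elementary, but it starts from (\ref{undeformed}) and then anticommutes $\ux_a$ with each of the three terms of $\dD$. Relation (\ref{undeformed}) needs an argument of its own. In \cite[Section 3]{DOV}, for instance, it is obtained in components: the symmetry $[T_i,x_j]=[T_j,x_i]$ removes the bivector part, and the scalar part $\sum_i\{x_i,T_i\}$ equals $2\mE+\mu$ by a formula of \cite{He}. The sequel \cite{DOSS2} uses Kelvin transformations to remove $a$ and $b$ when these are real, and quotes the relations for the remaining family from \cite{DOSS1}.

We use instead that $\ux_a$ is invertible. In terms of the angular operator $\Gamma=-\ux\cD_k-\mE$, the definition (\ref{family}) reads
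\[
\ux_a\dD=-(1+c)\mE-b-\Gamma .
\]
The parameter $a$ has disappeared from the right-hand side. The opposite product $\dD\ux_a$ is the conjugate of this one by $\ux_a$, and conjugation acts by
\[
\mE\mapsto\mE+\frac a2,\qquad \Gamma\mapsto\mu-1-\Gamma .
\]
So $\Gamma$ cancels when the two products are added. The only real computation is the rule for $\Gamma$. It contains no deformation parameter and takes one line for the derivatives and one line for each reflection. The operators $T_i$ are not needed, and (\ref{undeformed}) comes out as a special case. The same rule also replaces the longest computation in \cite{DOSS1}, that of $\dD^2$.

The ingredients have a history. The operator $\Gamma$ is classical for $k=0$ (see \cite{DSS}), and its Dunkl version is treated in \cite{DD,FCK}. Up to sign, $\Gamma-\frac{\mu-1}{2}$ is the Scasimir element of $\osp$ and is thus known to anticommute with $\ux$ (see \cite{DGV,DOV}). The closest earlier observation that we know is a remark in \cite[Section 4]{DOSS2}, where this fact is used to add further terms to $\dD$ once the $\osp$ relations are available. We go in the opposite direction, proving the anticommutation directly and deducing the relations from it. Our treatment of the reflections rests on the familiar anticommutation of $\ux$ with their lifts to the Pin group (see \cite[Section 3]{DOSS2}). The passage from the anticommutator to the remaining brackets is standard (see \cite{GP}), and the commutator identities that we use for it also appear in \cite{DOV}.

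Section \ref{SecPrelim} fixes the notation. Section \ref{SecFamily} contains the proof of the main theorem, followed by the application to $\dD^2$. Section \ref{SecConcl} describes which other operators the argument covers.

\begin{remark}
The parameters $a,b,c$ and the multiplicities $k_\alpha$ are complex. As in \cite{DOSS1}, the value $c=-1$ is excluded. The relations below hold for every $a$. The isomorphism with $\osp$ requires $a\neq0$, a condition that is implicit in \cite{DOSS1}; for $a=0$ the generator $\mE+\frac\delta2$ is central.
\end{remark}

\section{Preliminaries on the Dunkl Dirac operator}
\label{SecPrelim}

Let $\cC l_{0,m}$ be the Clifford algebra with generators $e_1,\dots,e_m$ and relations $\{e_i,e_j\}=-2\delta_{ij}$, where $\{A,B\}=AB+BA$. For $y\in\mR^m$ put $\uy=\sum_i e_iy_i$, and let $\sigma_\alpha$ be the reflection in the hyperplane orthogonal to $\alpha\neq0$. Then
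\begin{equation}\label{clifford}
\ua\,\ux+\ux\,\ua=-2\langle\alpha,x\rangle,\qquad
\ua\,\underline{\sigma_\alpha x}+\ux\,\ua=0 .
\end{equation}
The second identity follows from the first, because $\sigma_\alpha x=x-2\langle\alpha,x\rangle\alpha/|\alpha|^2$ and $\ua^2=-|\alpha|^2$.

All operators act on smooth functions $f:\mR^m\setminus\{0\}\to\mS$. Here $\mS$ is any non-zero finite-dimensional complex $\cC l_{0,m}$-module, such as a spinor space or the complexified algebra itself. Since $\ux_a^2=-r^a$, multiplication by $\ux_a$ is invertible on this space of functions.

Fix a finite set $R_+\subset\mR^m\setminus\{0\}$ and numbers $k_\alpha\in\mC$ for $\alpha\in R_+$. We define
\[
\cD_k=\upx+\sum_{\alpha\in R_+}k_\alpha B_\alpha,\qquad
B_\alpha f=\ua\,\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle},\qquad
\mu=m+2\sum_{\alpha\in R_+}k_\alpha .
\]
The numerator in $B_\alpha f$ vanishes where $\langle\alpha,x\rangle=0$, so the quotient extends smoothly across this hyperplane. If $R_+$ is a positive subsystem of a root system and $k$ is a multiplicity function, then $\cD_k=\sum_ie_iT_i$ is the Dunkl Dirac operator of \cite{OSS,DOSS1}. We do not need to assume this.

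\section{The deformed realizations of $\osp$}
\label{SecFamily}

Let $\ux_a$ and $\dD$ be given by (\ref{family}), and put $\Gamma=-\ux\cD_k-\mE$. We first determine the effect of conjugation by $\ux_a$.

\begin{lemma}\label{conj}
The operators $\mE$ and $\Gamma$ commute, and for all $a\in\mC$
\[
\ux_a^{-1}\,\mE\,\ux_a=\mE+\frac a2,\qquad
\ux_a^{-1}\,\Gamma\,\ux_a=\mu-1-\Gamma .
\]
\end{lemma}

\begin{proof}
The formula for $\mE$ says that $\ux_a$ is homogeneous of degree $a/2$. With $u_i=\ux e_i+x_i=\frac12[\ux,e_i]$, the definition of $\Gamma$ becomes
\[
-\Gamma=\sum_i u_i\partial_{x_i}+\sum_{\alpha\in R_+}k_\alpha\,\ux B_\alpha .
\]
Both sums commute with dilations, and hence with $\mE$. They also commute with functions of $r$, since $\sum_ix_iu_i=\ux^2+r^2=0$ and reflections preserve $r$. We may therefore replace $\ux_a$ by $\ux$, and have to show that $\{\Gamma,\ux\}=(\mu-1)\ux$.

As $\ux^2$ is scalar, $u_i$ anticommutes with $\ux$. Using this and (\ref{clifford}), we get
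\begin{align*}
\sum_i\{u_i\partial_{x_i},\ux\}&=\sum_iu_ie_i=(1-m)\ux,\\
\{B_\alpha,\ux\}f&=\frac{(\ua\,\ux+\ux\,\ua)f-(\ua\,\underline{\sigma_\alpha x}+\ux\,\ua)(f\circ\sigma_\alpha)}{\langle\alpha,x\rangle}=-2f .
\end{align*}
Hence $\{\Gamma,\ux\}=(m-1+2\sum_\alpha k_\alpha)\ux=(\mu-1)\ux$.
\end{proof}

We can now prove \cite[Theorem 1]{DOSS1}.

\begin{theorem}\label{main}
Let $a,b,c\in\mC$ with $c\neq-1$, and put $\delta=\frac a2+\frac{2b+\mu-1}{1+c}$. Then
\begin{equation}\label{relations}
\begin{aligned}
\{\ux_a,\dD\}&=-2(1+c)\left(\mE+\tfrac\delta2\right),&\qquad
\left[\mE+\tfrac\delta2,\dD\right]&=-\tfrac a2\dD,\\
[\ux_a^2,\dD]&=a(1+c)\ux_a,&
\left[\mE+\tfrac\delta2,\ux_a\right]&=\tfrac a2\ux_a,\\
[\dD^2,\ux_a]&=-a(1+c)\dD,&
\left[\mE+\tfrac\delta2,\dD^2\right]&=-a\dD^2,\\
[\dD^2,\ux_a^2]&=2a(1+c)^2\left(\mE+\tfrac\delta2\right),&
\left[\mE+\tfrac\delta2,\ux_a^2\right]&=a\ux_a^2 .
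\end{aligned}
\end{equation}
If $a\neq0$, the Lie superalgebra with odd generators $\ux_a$ and $\dD$ is isomorphic to $\osp$.
\end{theorem}

\begin{proof}
Multiplying the definition of $\dD$ on the left by $\ux_a$ gives $\ux\cD_k-b-c\mE$, so
\begin{equation}\label{polar}
\ux_a\dD=-(1+c)\mE-b-\Gamma .
\end{equation}
Conjugating by $\ux_a$, we find from lemma \ref{conj} that
\[
\dD\ux_a=-(1+c)\left(\mE+\frac a2\right)-b-(\mu-1-\Gamma).
\]
The sum of these two equations is the first relation.

The right column of (\ref{relations}) records that $\ux_a$ and $\dD$ are homogeneous of degrees $a/2$ and $-a/2$. The rest of the left column follows from the identities $[A^2,B]=[A,\{A,B\}]$ and $[A,B^2]=\{[A,B],B\}$, valid in any associative algebra:
\begin{align*}
[\ux_a^2,\dD]&=-2(1+c)[\ux_a,\mE]=a(1+c)\ux_a,\\
[\dD^2,\ux_a]&=-2(1+c)[\dD,\mE]=-a(1+c)\dD,\\
[\dD^2,\ux_a^2]&=-a(1+c)\{\dD,\ux_a\}=2a(1+c)^2\left(\mE+\tfrac\delta2\right).
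\end{align*}

For $a\neq0$ put $H=\frac2a(\mE+\frac\delta2)$, $F^+=\ux_a$, $F^-=-\frac1{a(1+c)}\dD$ and $L^\pm=\pm(F^\pm)^2$. Then $\{F^\pm,F^\pm\}=\pm2L^\pm$ and $[L^\pm,F^\pm]=0$, while (\ref{relations}) becomes
\begin{gather*}
[H,F^\pm]=\pm F^\pm,\qquad [H,L^\pm]=\pm2L^\pm,\\
\{F^+,F^-\}=[L^+,L^-]=H,\qquad [L^\pm,F^\mp]=-F^\pm .
\end{gather*}
This is the bracket table of $\osp$ (see \cite{FSS}). None of the five operators vanishes, because $H=\frac2a(\mE+\frac\delta2)$ is non-zero and equals both $\{F^+,F^-\}$ and $[L^+,L^-]$. They have distinct eigenvalues under $[H,\cdot\,]$, so they are linearly independent.
\end{proof}

\subsection{The square of $\dD$}

Conjugating in the other direction gives $\dD^2$. In this subsection we write $\lambda=1+c$.

\begin{proposition}\label{square}
The square of $\dD$ is
\begin{equation}\label{product}
\dD^2=-r^{-a}\left(\lambda\mE+b+\mu-1-\frac{\lambda a}2-\Gamma\right)\left(\lambda\mE+b+\Gamma\right).
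\end{equation}
Moreover, with $q(s)=(\lambda s+b)\left(\lambda s+b+\mu-1-\frac{\lambda a}2\right)-s(s+\mu-2)$,
\begin{equation}\label{difference}
\dD^2=r^{2-a}\cD_k^2-r^{-a}\left(\left(1-\frac{\lambda a}2\right)\Gamma+q(\mE)\right).
\end{equation}
\end{proposition}

\begin{proof}
For $A=\ux_a\dD$ we have $\dD^2=\ux_a^{-2}(\ux_aA\ux_a^{-1})A$. By lemma \ref{conj}, $\ux_a\mE\ux_a^{-1}=\mE-\frac a2$ and $\ux_a\Gamma\ux_a^{-1}=\mu-1-\Gamma$, so (\ref{polar}) gives (\ref{product}). The special case $(a,b,c)=(2,0,0)$ is
\[
r^2\cD_k^2=-(\mE+\mu-2-\Gamma)(\mE+\Gamma).
\]
Subtract this from $r^a\dD^2$. Since $\mE$ and $\Gamma$ commute, the terms in $\mE\Gamma$ and $\Gamma^2$ cancel, and (\ref{difference}) remains.
\end{proof}

The special case in the proof is the known quadratic relation between $\Gamma$ and the spherical Laplacian (compare \cite{DSS,DGV}). Formula (\ref{difference}) leads to the factorization theorem \cite[Theorem 2]{DOSS1}. There $R_+$ comes from a root system and $k>0$, so that $\mu>1$. In that setting the $T_i$ commute \cite{Du}, which identifies $-\cD_k^2$ with the Dunkl Laplacian $\Delta_k=\sum_iT_i^2$.

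\begin{theorem}
Suppose that $\mu\neq1$. Then $\dD^2=r^{2-a}\cD_k^2$ if and only if $(a,b,c)$ equals $(2,0,0)$ or $(-2,2-\mu,-2)$.
\end{theorem}

\begin{proof}
By (\ref{difference}), we must decide when $(1-\frac{\lambda a}2)\Gamma+q(\mE)=0$. Take a constant $v\in\mS\setminus\{0\}$. As $\Gamma$ commutes with functions of $r$ and $\Gamma v=0$, we have $\Gamma(r^sv)=0$. By lemma \ref{conj}, $\Gamma(\ux v)=(\mu-1)\ux v$. Testing on $r^sv$ for all $s$, and then on $\ux v$, shows that the operator vanishes exactly when $q=0$ and $\lambda a=2$.

Given $\lambda a=2$, the coefficients of $q$ vanish if and only if
\[
\lambda^2=1,\qquad \lambda(2b+\mu-2)=\mu-2,\qquad b(b+\mu-2)=0 .
\]
The solutions are $(\lambda,b)=(1,0)$ and $(\lambda,b)=(-1,2-\mu)$.
\end{proof}

\section{Conclusions}
\label{SecConcl}

Formula (\ref{polar}) shows why the deformation works. The $\osp$ relations see only the part of $\ux_a\dD$ built from $\mE$ and constants, since the remaining part anticommutes with $\ux_a$.

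This also describes all further terms that can be added to $\dD$, a question raised in the last section of \cite{DOSS1}, provided that the constants in (\ref{relations}) are kept fixed. Any operator can be written as $\dD'=\dD+\ux_a^{-1}N$. It satisfies the two relations in the first row of (\ref{relations}) exactly when $N$ anticommutes with $\ux_a$ and commutes with $\mE$. The proof of theorem \ref{main} then gives the other relations. Odd powers of $\Gamma-\frac{\mu-1}2$, as proposed in \cite{DOSS2}, are examples of such $N$.

Finally, no property of root systems entered the proof of theorem \ref{main}. For the analytic results of \cite{DOSS1}, on the associated measure and the Fourier transform, the theory of Dunkl operators is still used, and we have not revisited them here.

\end{document}
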